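\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cHH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Spheres in the Hyperelliptic Locus]{Lantern Relations and Spheres in the Hyperelliptic Locus of Torelli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kordek proved that, in genus $g\geq 3$, every component of the hyperelliptic locus in the Torelli space of curves of compact type has infinite-dimensional second rational homology. We give a short elementary proof that treats all $g\geq 3$ at once. Two lantern relations yield an explicit relation among Dehn twists about symmetric separating curves. This relation and its conjugates define $2$-spheres, which we detect by their intersection numbers with the boundary divisors.
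\end{abstract}

\maketitle

\section{Introduction}

Consider a closed oriented surface $S_g$ of genus $g\geq 2$ together with a hyperelliptic involution $\sigma$, and put $H=H_1(S_g,\ZZ)$. The mapping classes commuting with $\sigma$ form the \emph{hyperelliptic mapping class group} $\Delta_g$, and the kernel of the action of $\Delta_g$ on $H$ is the \emph{hyperelliptic Torelli group} $T\Delta_g$. The involution singles out a component $\cHH_g[0]$ of the hyperelliptic locus in Torelli space, with fundamental group $T\Delta_g$. We write $\cHH_g^c[0]$ for its closure in the space $\cT_g^c$ of homology-framed stable curves of compact type.

Hain \cite[\S4]{hain} posed the problem of computing the homology of $\cHH_g^c[0]$. In genus $2$ this space is the Siegel upper half space, so it is contractible. Brendle--Margalit--Putman \cite[Theorem B]{bmp} proved that it is simply connected in every genus. Our purpose is to give a simple proof of the following theorem, the main result of \cite{kordek}.

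\begin{theorem}[Kordek]\label{main}
If $g\geq 3$, then $H_2(\cHH_g^c[0],\QQ)$ has infinite dimension.
\end{theorem}

Kordek's proof compares the dimensions of the coinvariants in the homology sequence of the pair $(\cHH_g^c[0],\cHH_g[0])$. It uses Borel's theorems on the cohomology of arithmetic groups, A'Campo's description of the symplectic image of $\Delta_g$, the low-degree rational homology of $\Delta_g$, and the theorem of Brendle--Margalit--Putman. Genus $3$ requires a separate count at level $2$. The same homology sequence shows that Theorem \ref{main} also follows from the recent theorem of Luo--Watanabe \cite{lw} that $H_1(T\Delta_g,\ZZ)$ is finitely generated for $g\geq3$. That is a much harder result, which builds on \cite{bmp} and on bounded generation of the symplectic group.

The proof given here uses none of these results. Instead we write down the cycles, which are $2$-spheres. All that is needed is the lantern relation and the standard description of $\cHH_g^c[0]$ recalled in Section \ref{background}.

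Several ideas come from earlier work. Testing classes against the boundary components, and then using the fact that these components have infinite orbits, is Kordek's strategy \cite[\S4]{kordek}. The interpretation of symmetric separating twists as loops around the boundary is in \cite[\S4]{hain}. The closest precursor of our relation is the work of Brendle--Margalit \cite{bm}. They factor elements of $T\Delta_g$ into such twists by comparing two lantern relations \cite[Theorem 3.1]{bm}, and they obtain relations among such twists from identities between squares in a free group \cite[Theorem 3.3]{bm}. We use both devices. What we add is a relation with a very short derivation, and a parity argument showing that the associated sphere is homologically non-trivial.

Section \ref{background} fixes notation and states the standard facts that we use. The relation is derived in Section \ref{computations}. In Section \ref{boundary} we convert relations into spheres and prove Theorem \ref{main}.

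\section{Background}\label{background}

\subsection{Symmetric Curves and Braids}
A simple closed curve $\gamma\subset S_g$ is \emph{symmetric} if $\sigma(\gamma)=\gamma$. The right-handed Dehn twist about $\gamma$ is denoted by $T_\gamma$. A \emph{splitting} is an unordered pair $\{V,V^\perp\}$ of non-zero subgroups of $H$, orthogonal for the intersection form, with $H=V\oplus V^\perp$. The two sides of an essential separating curve $\gamma$ determine a splitting $s(\gamma)$.

The quotient map $\pi\colon S_g\to S_g/\sigma\cong S^2$ has $2g+2$ branch points, which we regard as marked. Let $E\subset S^2$ be a disc with an odd number of marked points, all in its interior. A diffeomorphism of the marked disc that is the identity near $\partial E$ has a unique lift that is the identity outside $\pi^{-1}(E)$, and this lift commutes with $\sigma$. Lifting defines a homomorphism from the mapping class group of $E$, a braid group, to $\Delta_g$; see \cite[\S9.4]{fm} and \cite[\S1]{bmp}.

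Suppose that a curve $c\subset E$ bounds a disc containing $2k+1$ marked points. The preimage $\Sigma$ of this disc has genus $k$, and its boundary $\gamma=\pi^{-1}(c)$ is a symmetric separating curve. The Dehn twist about $c$ lifts to a map $h$ that equals $\sigma$ on $\Sigma$, makes half a turn across an adjoining annulus, and is the identity elsewhere. Thus $h$ acts by $-1$ on $H_1(\Sigma,\ZZ)$ and by $+1$ on its orthogonal complement, and
\begin{equation}\label{half}
h^2=T_\gamma,\qquad h\text{ acts trivially on }H/2H.
\end{equation}

\subsection{The Lantern Relation}
Let $A,B,C$ be disjoint discs in $E$, possibly containing marked points. Join them in pairs by three disjoint arcs which, together with the discs, enclose a triangular region without marked points. Write $t_A$ for the twist about $\partial A$, and $t_{AB}$ for the twist about the boundary of a regular neighborhood of the union of $A$, $B$ and the arc joining them. Define $t_B,t_C,t_{BC},t_{CA}$ in the same way. Let $t_{ABC}$ be the twist about the boundary of a regular neighborhood of the whole figure, triangle included. The lantern relation of Dehn and Johnson \cite[Proposition 5.1]{fm} is
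\begin{equation}\label{lantern}
t_{AB}\,t_{BC}\,t_{CA}=t_A\,t_B\,t_C\,t_{ABC}.
\end{equation}
Here $A,B,C$ must go around the triangle in a certain one of the two directions, determined by the conventions for twisting and composing. We call that direction \emph{positive}.

\subsection{Hyperelliptic Curves of Compact Type}
We use two standard facts about the moduli spaces; see \cite[\S\S2, 4]{hain}, \cite[Ch.~XI, \S6]{acg}, and the summary in \cite{cornalba}.
\begin{enumerate}
\item[(a)] The space $\cHH_g[0]$ is the quotient of the contractible fixed locus $\mathfrak X_g^\sigma$ of $\sigma$ in Teichm\"uller space by the free action of $T\Delta_g$. Hence monodromy identifies $\pi_1(\cHH_g[0])$ with $T\Delta_g$.
\item[(b)] The space $\cHH_g^c[0]$ is a complex manifold of dimension $2g-1$. Around a point representing a curve with $k$ nodes it has coordinates $q_1,\dots,q_{2g-1}$ such that, for $i\leq k$, the family of curves has equation $uv=q_i$ near the $i$th node.
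\end{enumerate}
The reason for (b) is that the hyperelliptic locus is locally the fixed locus of the involution on the universal deformation space. At a separating node the involution is $(u,v)\mapsto(-u,-v)$, so it fixes the smoothing parameter $uv$.

\section{Computations with Dehn Twists}\label{computations}

By a \emph{relation} we mean a word $w=T_{\gamma_1}^{e_1}\cdots T_{\gamma_m}^{e_m}$ that represents the identity of $T\Delta_g$, where $e_i=\pm1$ and the $\gamma_i$ are essential symmetric separating curves. Its \emph{divisor} is the element
\[
\dv(w)=\sum_i e_i\,s(\gamma_i)
\]
of the free abelian group on the set of splittings. If $f$ is the lift of a braid, then $fT_\gamma f^{-1}=T_{f(\gamma)}$, so conjugating each letter of $w$ by $f$ gives a relation with divisor $f\cdot\dv(w)$.

Assume from now on that $g\geq3$. Choose the primitive cube root of unity $\omega$ for which $0,\omega^2,\omega^3$ go around the triangle they span in the positive direction. Identify $S_g/\sigma$ with $\CC\cup\{\infty\}$, preserving orientation, so that the marked points in $E=\{|z|\leq3\}$ are exactly the seven points
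\[
0,\quad \omega^j,\quad 2\omega^j\qquad(j=1,2,3).
\]
They lie on a tripod with legs $L_j=[0,2\omega^j]$. For a non-empty set $J\subset\{1,2,3\}$, let $N_J$ be a regular neighborhood of $\bigcup_{j\in J}L_j$, and let $t_J$ be the twist about $\partial N_J$. The disc $N_J$ contains $2|J|+1$ marked points. If $I\subset J$, then $t_I$ and $t_J$ commute.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \offs/\len in {0/0.01,6.5/2}{
\begin{scope}[xshift=\offs cm]
\draw[gray!35,line width=10pt,line cap=round]
 (0,0)--(120:\len) (240:1)--(240:2) (0:1)--(0:2);
\foreach \ang in {0,120,240}{
 \draw (0,0)--(\ang:2);
 \fill (\ang:1) circle (2.2pt);
 \fill (\ang:2) circle (2.2pt);}
\fill (0,0) circle (2.2pt);
\draw[dashed] (240:1)--(0:1);
\node at (60:.65) {$A$};
\node at (218:1.65) {$B$};
\node at (21:1.6) {$C$};
\node at (120:2.65) {$L_1$};
\node at (240:2.65) {$L_2$};
\node at (0:2.7) {$L_3$};
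\end{scope}}
\end{tikzpicture}
\caption{The two lanterns, drawn up to reflection. They differ only in the disc $A$.}
\label{tripod}
\end{figure}

\begin{lemma}\label{twolanterns}
In the mapping class group of $E$,
\[
(t_{12}t_2^{-1})(t_{23}t_3^{-1})=t_1t_{123}t_{13}^{-1}.
\]
\end{lemma}

\begin{proof}
We apply \eqref{lantern} twice, as in Figure \ref{tripod}. Both times, $B$ and $C$ are thin neighborhoods of $[\omega^2,2\omega^2]$ and $[\omega^3,2\omega^3]$, and the arcs run along the sides of the triangle with vertices $0,\omega^2,\omega^3$. First let $A$ be a small disc about $0$, so that $t_A=1$. Then let $A$ be a thin neighborhood of $L_1$, so that $t_A=t_1$. The element $r=t_{BC}t_B^{-1}t_C^{-1}$ is the same in both cases. Since $t_B$ and $t_C$ commute with all the twists involved, the two relations read
\[
t_2\,r\,t_3=t_{23},\qquad t_{12}\,r\,t_{13}=t_1t_{123}.
\]
Eliminating $r$ gives the lemma.
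\end{proof}

Let $h_J\in\Delta_g$ be the lift of $t_J$. By \eqref{half}, $T_J=h_J^2$ is the twist about the symmetric separating curve $\pi^{-1}(\partial N_J)$. The splitting of this curve is $s_J=\{V_J,V_J^\perp\}$, where $V_J=H_1(\pi^{-1}(N_J),\ZZ)$ has rank $2|J|$. When $g=3$ the curve $\pi^{-1}(\partial N_{123})$ bounds a disc, and we read $T_{123}$ as the empty word and $s_{123}$ as $0$.

\begin{proposition}\label{infinite}
Infinitely many splittings occur with non-zero coefficient in the divisor of some relation.
\end{proposition}

\begin{proof}
Put $x=h_{12}h_2^{-1}$ and $y=h_{23}h_3^{-1}$. Lemma \ref{twolanterns} gives $xy=h_1h_{123}h_{13}^{-1}$. In each of these three products the factors commute, so
\begin{equation}\label{squares}
x^2=T_{12}T_2^{-1},\qquad y^2=T_{23}T_3^{-1},\qquad (xy)^2=T_1T_{123}T_{13}^{-1}.
\end{equation}
Write ${}^ab=aba^{-1}$. Any two elements $x,y$ of a group satisfy
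\begin{equation}\label{palindrome}
(xy)^2\cdot{}^{y}\bigl((xy)^2\bigr)={}^{xyx}(y^2)\cdot{}^{xy}(x^2)\cdot{}^{x}(y^2)\cdot x^2,
\end{equation}
because both sides reduce to $xyxy^2xyx$. Substitute \eqref{squares} into \eqref{palindrome} and multiply by the inverse of the right side. The result is a relation $w$ with
\begin{equation}\label{divisor}
\begin{split}
\dv(w)={}&(1+y)(s_1+s_{123}-s_{13})\\
&+(1+xy)(s_2-s_{12})+(x+xyx)(s_3-s_{23}).
\end{split}
\end{equation}

We claim that the coefficient of $s_2$ in \eqref{divisor} is positive. Let $b_j\in H$ be the class of the simple closed curve $\pi^{-1}([0,\omega^j])$, oriented in either way. Then $b_j\in V_J$ whenever $j\in J$. For $j\neq k$ the two curves cross exactly once, above $0$, so $b_j\cdot b_k=\pm1$.

Every term of \eqref{divisor} with a minus sign has the form $f(s_J)$, where $|J|=2$ and $f$ is a word in $x$ and $y$. If $f(s_J)=s_2$, then $fV_J$ is either $V_2$ or $V_2^\perp$. It is not $V_2$, because the ranks are $4$ and $2$. To see that it is not $V_2^\perp$, pick $k\in J$ with $k\neq2$. By \eqref{half}, $f$ acts trivially on $H/2H$, so
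\[
b_2\cdot f(b_k)\equiv b_2\cdot b_k\equiv1\pmod 2.
\]
Hence no term cancels $s_2$, which proves the claim.

Finally, let $\tau$ be the Dehn twist about $\pi^{-1}([0,\omega])$; it is the lift of the half-twist along $[0,\omega]$. For each integer $n$, the splitting $\tau^n(s_2)$ has positive coefficient in the divisor of the conjugate of $w$ by $\tau^n$. The class $a$ of $\pi^{-1}([\omega,2\omega])$ is orthogonal to $V_2$, since $[\omega,2\omega]$ misses $N_2$. On the other hand $a\cdot b_1=\pm1$, so
\[
a\cdot\tau^n(b_2)=a\cdot(b_2\pm nb_1)=\pm n.
\]
Thus $\tau^nV_2\neq V_2$ for $n\neq0$. The subgroups $\tau^nV_2$ are therefore pairwise distinct, and there are infinitely many splittings $\tau^n(s_2)$.
\end{proof}

\begin{remark}
The identity \eqref{palindrome} has a classical source. The $(\ZZ/2\ZZ)^2$-cover of a pair of pants with boundary loops $x,y,xy$ is a sphere with six holes, and \eqref{palindrome} is the relation among its six boundary loops.
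\end{remark}

\section{Intersections with the Boundary}\label{boundary}

A node of a stable curve of compact type cuts the curve into two pieces of positive genus. If the curve is framed, the node therefore determines a splitting of $H$. For each splitting $s$, let $D_s\subset\cHH_g^c[0]$ be the set, possibly empty, of framed curves that have a node with splitting $s$.

\begin{lemma}\label{locfin}
The sets $D_s$ form a locally finite family of closed complex submanifolds of codimension $1$.
\end{lemma}

\begin{proof}
Take a chart as in (b), centered at a curve $C$ with $k$ nodes. Two different nodes cut $C$ into three pieces, each of positive genus by stability, so they have different splittings. The nodes of a nearby curve are those nodes of $C$ for which $q_i=0$, and they keep their splittings because the framing is locally constant. Hence exactly $k$ of the sets $D_s$ meet the chart, and they do so in the hyperplanes $q_i=0$, $1\leq i\leq k$.
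\end{proof}

In particular, the intersection number with $D_s$ defines a linear map $H_2(\cHH_g^c[0],\QQ)\to\QQ$.

\begin{proposition}\label{spheres}
For every relation $w$ there is a map $S^2\to\cHH_g^c[0]$ whose intersection number with each $D_s$ is the coefficient of $s$ in $\dv(w)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an essential symmetric separating curve. Collapse it to a point, and put $\sigma$-invariant complex structures on the two resulting closed surfaces. This gives a stable curve $C_0$ with one node. Choose coordinates $u,v$ on the two branches in which $\sigma$ acts by $-1$. Plumbing by the equation $uv=q$ produces a family of curves $C_q$ with involutions, where $q$ ranges over a small closed disc.

Fix one smooth fiber and identify it equivariantly with $S_g$, so that the vanishing cycle becomes $\gamma$. Transporting this marking along paths in the punctured disc gives points of $\mathfrak X_g^\sigma$. The monodromy around $q=0$ is $T_\gamma$ \cite[Ch.~X, \S9]{acg}, which acts trivially on $H$. So the whole family is framed, and it defines a disc $\delta_\gamma$ in $\cHH_g^c[0]$. The boundary of $\delta_\gamma$ is a loop in $\cHH_g[0]$ representing the conjugacy class of $T_\gamma$ in $T\Delta_g$. By (b), the disc meets $D_{s(\gamma)}$ once, transversely and positively, and it meets no other $D_s$.

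Now let $w=T_{\gamma_1}^{e_1}\cdots T_{\gamma_m}^{e_m}$. By (a), this product is trivial in $\pi_1(\cHH_g[0])$. Hence there is a map from a sphere with $m$ holes to $\cHH_g[0]$ that sends the loop around the $i$th hole to $(\partial\delta_{\gamma_i})^{e_i}$. Fill the $i$th hole with $\delta_{\gamma_i}$, reversing its orientation if $e_i=-1$. The resulting sphere meets the sets $D_s$ only at the centers of these discs, and the $i$th center contributes $e_i$ to the intersection number with $D_{s(\gamma_i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that finitely many cycles span $H_2(\cHH_g^c[0],\QQ)$. They are supported in a compact set, which by Lemma \ref{locfin} meets only finitely many $D_s$. Intersection with $D_s$ then vanishes on $H_2(\cHH_g^c[0],\QQ)$ for all but finitely many $s$. But by Propositions \ref{infinite} and \ref{spheres}, infinitely many $D_s$ have non-zero intersection number with some sphere. This contradiction proves the theorem.
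\end{proof}

\end{document}
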